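\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{intA}{Theorem \ref{uniform}}
\newtheorem*{intB}{Theorem \ref{scalar}}
\newtheorem*{intC}{Theorem \ref{CS}}
\newtheorem*{intD}{Theorem \ref{counter}}
\theoremstyle{definition}
\newtheorem{nada}[prop]{}
\newtheorem{defi}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\inj}{\operatorname{inj}}
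\newcommand{\dv}{\operatorname{div}}

\title{K\"ahler Thresholds and Almost Parallel Tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C55, 53C29, 53E20.}
\keywords{K\"ahler manifold, almost Hermitian manifold, holonomy, intrinsic torsion, Ricci flow, rational blowdown}

\begin{document}

\begin{abstract}
We show that a closed almost Hermitian manifold with $\nabla J$ small in $L^p$, $p>1$, admits a K\"ahler structure, provided that its metric is uniformly close to a fixed one, or satisfies a lower scalar curvature bound, an upper volume bound and a local almost Euclidean isoperimetric inequality. The same holds for other holonomy groups. This settles the K\"ahler threshold problem of Clemente and Simpson \cite{CS}. We also show that bounds on Ricci curvature, diameter and volume do not suffice.
\end{abstract}

\maketitle

\section{Introduction}

An almost Hermitian manifold $(M,g,J)$ is K\"ahler when $J$ is parallel for the Levi-Civita connection. On a closed manifold, this equation has strong topological consequences, from the Hodge decomposition to the formality of the rational homotopy type \cite{DGMS}. It is natural to ask which of them survive when $\nabla J$ is only small. Some control of the metric is needed: for instance, the $L^2$-norm of $\nabla J$ can be made arbitrarily small on any closed symplectic manifold with rational symplectic class \cite{Ev}.

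Clemente and Simpson \cite{CS} studied this question for the $n$-dimensional manifolds with
\begin{equation}\label{class}
|\Ric|\leq k,\qquad \diam\leq d,\qquad \inj\geq i_0.
\end{equation}
They found a threshold $\eps>0$ such that $\sup|\nabla J|\leq\eps$ forces the odd Betti numbers to be even and the even ones to be positive. They proposed to extend this to the hard Lefschetz property, formality, restrictions on fundamental groups and inequalities between Chern numbers, and left open whether such a manifold carries a true K\"ahler structure (see Conjecture 7.1 of \cite{CS} and the discussion after it).

In this paper we prove that it does, under much weaker assumptions. The approach suggested in \cite{CS} is to pass to a limit with Sobolev regularity and to apply the Newlander-Nirenberg theorem there. In the classes that we consider, the limits have no such regularity. We deform the metric by the Ricci flow and the fundamental form by the heat equation, and take a limit only at a positive time.

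The main difficulty is to keep the form almost parallel during the deformation. Its covariant derivative satisfies a heat equation whose potential is the curvature tensor. The curvature is only bounded by a multiple of $1/t$, which is not integrable, so the maximum principle gives no uniform estimate. We obtain one in $L^p$, by means of bounded weights whose heat operator absorbs the potential.

The Ricci flow of continuous metrics was constructed by Simon \cite{Si} (see also \cite{KoL}) and was applied by Bamler \cite{Ba} to uniform limits of metrics with a scalar curvature bound. Liu and Sz\'ekelyhidi \cite{LS} used Perelman's pseudolocality theorem \cite{Pe} to study limits of manifolds which are already K\"ahler. Our first weight goes back to the gradient estimates of Shi \cite{Sh} and Simon, and was used in \cite{DSS} to compare two flows in $L^2$. Our second weight controls the curvature through the evolution of the scalar curvature, in the spirit of the four-dimensional estimates of \cite{Si2}.
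\\

We now describe the results. The method applies to any geometric structure defined by tensors. Fix $p>1$ and a tensor $\tau_0$ on $\RR^n$. A \textit{structure} on a closed connected $n$-manifold is a pair $(g,\tau)$, where $g$ is a metric and $\tau$ is a tensor field which equals $\tau_0$ in some orthonormal frame at each point. It is \textit{parallel} if $\nabla\tau=0$. When $\tau_0$ is the standard symplectic form, these are the almost Hermitian and the K\"ahler structures respectively. A constant is \textit{universal} if it depends only on $n$, $p$ and $\tau_0$. Our first result assumes nothing about the curvature of $g$.

\begin{intA}
There is a universal $\delta>0$ such that for every closed Riemannian manifold $(M,h)$ there exists $\eps>0$ with the following property. If $M$ has a structure $(g,\tau)$ with
$$\sup|g-h|_h\leq\delta\quad\text{and}\quad\|\nabla\tau\|_{p}\leq\eps,$$
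then $M$ has a parallel structure. If $p>n$, it may be chosen homotopic to $(g,\tau)$.
\end{intA}

The second result involves no reference metric. Say that $(M,g)$ is \textit{$(\delta,r)$-Euclidean} if its scalar curvature is at least $-r^{-2}$ and the Euclidean isoperimetric inequality holds, up to a factor $1-\delta$, inside every ball of radius $r$.

\begin{intB}
There is a universal $\delta>0$ such that for all $r,v>0$ there exists $\eps>0$ with the following property. If $(g,\tau)$ is a structure on $M$ such that $(M,g)$ is $(\delta,r)$-Euclidean, $\vol(M,g)\leq v$ and $\|\nabla\tau\|_p\leq\eps$, then $M$ has a parallel structure. If $p>n$, it may be chosen homotopic to $(g,\tau)$.
\end{intB}

This covers the manifolds of bounded diameter with a lower Ricci bound whose small balls have almost Euclidean volume (see Corollary \ref{ricci}). For uniformly convergent metrics we also show that the parallel structure can be taken close to the given one (see Theorem \ref{approx}). As a consequence we obtain:

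\begin{intC}
Given $n$, $p>1$ and $k,d,i_0,\eta>0$, there exists $\eps>0$ such that every closed almost Hermitian $n$-manifold $(M,g,J)$ with
$$\Ric\geq-k,\qquad\diam\leq d,\qquad\inj\geq i_0,\qquad\|\nabla J\|_p\leq\eps$$
has a K\"ahler structure $(g',J')$ with $\sup|g'-g|\leq\eta$ and $\|J'-J\|_2\leq\eta$. If $p>n$, then $J'$ may be chosen homotopic to $J$.
\end{intC}

In particular, in the class \eqref{class} a single threshold gives all the topological properties of compact K\"ahler manifolds at once (see Corollary \ref{topology}).

Lastly, we show that the bound on the injectivity radius cannot be replaced by a bound on the volume. The examples are metrics on a symplectic manifold of Gompf \cite{Go}.

\begin{intD}
There is a sequence of closed almost Hermitian $4$-manifolds $(M_j,g_j,J_j)$ with closed fundamental forms, with $|\Ric|$ and the diameter bounded above and the volume bounded below by positive constants, such that $\sup|\nabla J_j|\to0$ and no $M_j$ is diffeomorphic to a K\"ahler manifold.
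\end{intD}

\section{Rectification of Almost Parallel Structures}

In this section we study the heat equation for tensors along a Ricci flow. We prove a weighted integral estimate, and isolate three properties of a flow which allow one to turn an almost parallel structure into a parallel one. Flows with these properties are constructed in the next section.

\subsection{Tensor Structures}

Fix $n\geq2$ and $1<p<\infty$. Let $V$ be a finite direct sum of tensor powers of $(\RR^n)^*$, and let $\tau_0\in V$. Unless otherwise stated, manifolds are closed, connected and of dimension $n$, and tensor fields are smooth. Denote by $V(M)$ the corresponding sum of tensor powers of $T^*M$.

Universal constants depend only on $n$, $p$, $V$ and $\tau_0$, and the constants implicit in the notation $O(\cdot)$ are always universal. We write $A*B$ for a linear combination, with universal coefficients, of contractions of $A\otimes B$. The curvature tensor, Ricci tensor and scalar curvature are $\Rm$, $\Ric$ and $R$, and $\|\cdot\|_p$ is the $L^p$-norm.

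\begin{defi}
A \textit{structure} on $M$ is a pair $(g,\tau)$, where $g$ is a Riemannian metric and $\tau$ is a section of $V(M)$ which, at each point, equals $\tau_0$ in some $g$-orthonormal frame. It is \textit{parallel} if $\nabla\tau=0$ for the Levi-Civita connection of $g$. Two structures are \textit{homotopic} if they are joined by a continuous path of structures.
\end{defi}

\begin{example}
If $\tau_0$ is the standard symplectic form, a structure is an almost Hermitian metric with its fundamental form $\tau=g(J\cdot,\cdot)$. Then $|\nabla\tau|=|\nabla J|$, and the structure is parallel if and only if it is K\"ahler. In general, a parallel structure reduces the holonomy to the stabilizer of $\tau_0$ in $\mathrm{O}(n)$. This includes the groups $\mathrm{SU}(m)$, $\mathrm{Sp}(m)$, $\mathrm{Sp}(m)\mathrm{Sp}(1)$, $G_2$ and $\mathrm{Spin}(7)$.
\end{example}

\begin{nada}\label{projection}
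Choose a smooth $\mathrm{O}(n)$-invariant function $P:V\to[0,\infty)$ whose zero set is the orbit of $\tau_0$. For any metric $g$ and any section $\tau$ of $V(M)$ we get a function $P(\tau)$ on $M$, which vanishes identically if and only if $(g,\tau)$ is a structure.

The nearest point projection onto the orbit is smooth and equivariant on a tubular neighbourhood. Hence there is $b>0$ such that every pair $(g,\tau)$ with $|\tau|\leq|\tau_0|+1$ and $P(\tau)<b$ determines a structure $\pi(g,\tau)$. The map $\pi$ is continuous and is the identity on structures.
\end{nada}

\subsection{The Heat Equation for Tensors}

Let $g(t)$, $0\leq t\leq t_0$, be a smooth solution of the Ricci flow $\partial_tg=-2\Ric$, with Riemannian measure $\mu$. We refer to \cite{To} for the basic theory. Following Uhlenbeck (see \cite{Ha}), extend $\partial_t$ from functions to a derivation $\nabla_t$ on tensors which commutes with contractions, by letting $\nabla_tX=\partial_tX-\Ric(X)$ on vector fields. Then $\nabla_tg=0$. Let $\Box=\nabla_t-\Delta$, where $\Delta=\mathrm{tr}\,\nabla^2$. Recall that
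$$\Box\Rm=\Rm*\Rm,\qquad\Box R=2|\Ric|^2,\qquad\partial_t\mu=-R\mu.$$
Indices refer to an orthonormal frame, and repeated indices are summed. Denote by $F_{ai}=\nabla_a\nabla_i-\nabla_i\nabla_a$ the curvature acting on tensors. The next identity is known to experts. It reflects the fact that the Levi-Civita connection evolves by the Yang-Mills flow.

\begin{lem}\label{commute}
For every tensor $\tau(t)$ we have $(\Box\nabla\tau)_i=\nabla_i\Box\tau-2F_{ai}\nabla_a\tau$, where $F_{ai}$ acts on the indices of $\tau$.
\end{lem}
\begin{proof}
The Ricci identities give
$$(\Delta\nabla\tau)_i=\nabla_i\Delta\tau+2F_{ai}\nabla_a\tau+\Ric_{ia}\nabla_a\tau+(\nabla_aF_{ai})\tau.$$
Let $F_{0i}$ be the commutator of $\nabla_t$ with the covariant derivative along a time-independent extension of the $i$-th frame vector. Then
$$(\nabla_t\nabla\tau)_i=\nabla_i\nabla_t\tau+\Ric_{ia}\nabla_a\tau+F_{0i}\tau.$$
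On vector fields, $F_{0i}=\partial_t\Gamma_i+\nabla_i\Ric$. Since $\partial_t\Gamma^k_{ij}=-\nabla_i\Ric_{jk}-\nabla_j\Ric_{ik}+\nabla_k\Ric_{ij}$, we find
$$\langle F_{0i}e_j,e_k\rangle=\nabla_k\Ric_{ij}-\nabla_j\Ric_{ik}=\langle(\nabla_aF_{ai})e_j,e_k\rangle,$$
by the contracted Bianchi identity. Thus $F_{0i}=\nabla_aF_{ai}$ on all tensors, and the result follows by subtraction.
\end{proof}

\begin{nada}\label{notation}
Let $\tau(t)$ be a section of $V(M)$ with $\Box\tau=0$. Such a solution exists and is unique for each initial value. Given $\sigma>0$, let
$$T=\nabla\tau,\qquad\rho=(|T|^2+\sigma^2)^{1/2},\qquad N=\rho^{p-2}|\nabla T|^2,\qquad c=p\min(1,p-1).$$
By Lemma \ref{commute} we have $\Box T=\Rm*T$. Since $|\nabla\rho|\leq|\nabla T|$, we also have $|\nabla\rho^p|^2\leq p^2\rho^pN$.
\end{nada}

\begin{lem}\label{pointwise}
There is a tensor $S$ such that $\Box\rho^p\leq-cN+\langle\Rm,S\rangle$ and
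$$|S|=O(\rho^p),\qquad|\nabla S|=O(\rho^{p/2}N^{1/2}),\qquad|\Box S|=O(N+|\Rm|\rho^p).$$
\end{lem}
\begin{proof}
We have $\Box|T|^2=-2|\nabla T|^2+\langle\Rm,q(T)\rangle$, where $q$ is a universal $\mathrm{O}(n)$-equivariant quadratic map. Let $S=\frac p2\rho^{p-2}q(T)$. The chain rule gives
$$\Box\rho^p=-p\rho^{p-2}\left(|\nabla T|^2+(p-2)|\nabla\rho|^2\right)+\langle\Rm,S\rangle,$$
and the inequality follows. As a function of $(T,\sigma)\neq0$, the tensor $S$ is smooth and homogeneous of degree $p$. Hence its $m$-th differential with respect to $T$ is $O(\rho^{p-m})$ for $m\leq2$. It remains to note that $\nabla S=dS(\nabla T)$ and $\Box S=dS(\Box T)-d^2S(\nabla_aT,\nabla_aT)$.
\end{proof}

\begin{lem}\label{bernstein}
Assume that $t|\Rm|\leq C$ and that $(g(0),\tau(0))$ is a structure. Then $|\tau|\leq|\tau_0|$, $t^{1/2}|T|\leq C'$ and $t|\nabla T|\leq C'$, where $C'$ depends only on $C$ and universal constants.
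\end{lem}
\begin{proof}
Shi's estimates bound $t^{3/2}|\nabla\Rm|$ in terms of $n$ and $C$. Applying Lemma \ref{commute} to $T$ gives $\Box\nabla T=\Rm*\nabla T+\nabla\Rm*T$. Hence for a suitable constant $C_1$,
$$\Box|\tau|^2=-2|T|^2,\quad\Box(t|T|^2)\leq-2t|\nabla T|^2+C_1|T|^2,\quad\Box(t^2|\nabla T|^2)\leq C_1(t|\nabla T|^2+|T|^2).$$
Apply the maximum principle to $|\tau|^2$ and to $t^2|\nabla T|^2+C_1t|T|^2+(C_1+C_1^2)|\tau|^2$.
\end{proof}

\subsection{Weights}

The term $\langle\Rm,S\rangle$ will be converted into a term of the form $G^2\rho^p$, where $G^2$ is still of size $1/t$. The following notion allows us to absorb it.

\begin{defi}
Let $G\geq0$ be a continuous function on $M\times[0,t_0]$, and let $\eta,\Lambda\geq0$. An \textit{$(\eta,\Lambda)$-weight for $G$} is a smooth function $w$, together with a smooth time-dependent vector field $Y$, such that
$$|w|\leq\eta,\qquad|\nabla w|+|Y|\leq\eta G,\qquad\Box w\leq-G^2+\dv Y+\Lambda.$$
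\end{defi}

\begin{prop}\label{energy}
Let $L\geq1$, and assume that $G$ has an $(\eta,\Lambda)$-weight with $\eta\leq1/(6L)$. Let $u>0$ be a smooth function and $Z$ a smooth vector field such that
\begin{equation}\label{subsolution}
(\Box-R)u\leq-\frac{|\nabla u|^2}{Lu}+L(G^2+\Lambda)u+\dv Z,\qquad|Z|\leq LGu.
\end{equation}
Then $\int u(t)\,d\mu_t\leq3e^{9L\Lambda t}\int u(0)\,d\mu_0$ for all $t\in[0,t_0]$.
\end{prop}
\begin{proof}
Let $\varphi=1+3Lw$, so that $1/2\leq\varphi\leq3/2$. We have
$$\frac d{dt}\int u\varphi\,d\mu=\int\left(\varphi(\Box-R)u+3Lu\,\Box w-6L\langle\nabla u,\nabla w\rangle\right)d\mu.$$
After inserting the two differential inequalities and integrating the divergences by parts, the right-hand side is at most the integral of
$$-\frac{|\nabla u|^2}{2Lu}-\frac32LG^2u+\frac92L\Lambda u-3L\langle\nabla w,Z\rangle-3L\langle Y+2\nabla w,\nabla u\rangle.$$
The fourth term is at most $\frac12LG^2u$. The fifth is at most
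$$G|\nabla u|\leq\frac{|\nabla u|^2}{2Lu}+\frac12LG^2u.$$
Hence $\frac d{dt}\int u\varphi\,d\mu\leq9L\Lambda\int u\varphi\,d\mu$, and the result follows.
\end{proof}

\subsection{Tame Flows}

\begin{defi}
A Ricci flow on $M\times[0,t_0]$ is \textit{$C$-tame} if for all $t\in(0,t_0]$:
\begin{enumerate}
\item[(T$_0$)] At time $t$ we have $t|\Rm|\leq C$, $\vol(M)\leq C$ and $\vol B(x,r)\geq r^n/C$ for all $x\in M$ and $r\leq t^{1/2}$.
\item[(T$_1$)] Every section of $V(M)$ with $\Box\tau=0$ satisfies $\|\nabla\tau(t)\|_p\leq C\|\nabla\tau(0)\|_p$.
\item[(T$_2$)] Every smooth function $f\geq0$ which vanishes at time $0$ satisfies
$$\int f\,d\mu_t\leq C\int_0^t\!\!\int\left(|\Box f|+s^{-1/2}|\nabla f|\right)d\mu_s\,ds.$$
\end{enumerate}
\end{defi}

The heat equation does not preserve the algebraic type of a tensor. Along a tame flow, the error is controlled by the initial torsion.

\begin{lem}\label{defect}
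Let $\Box\tau=0$ along a $C$-tame flow on $[0,t_0]$. Assume that $(g(0),\tau(0))$ is a structure, and let $\eps=\|\nabla\tau(0)\|_p$. There is a constant $C''$, depending only on $C$, $t_0$ and universal constants, such that for all $t$:
\begin{enumerate}[(1)]
\item $\int P(\tau(t))\,d\mu_t\leq C''\eps$.
\item If $p>n$, then $\sup P(\tau(t))\leq C''\eps^{2p/(p+n)}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $f=P(\tau)$. Since $P$ is invariant and $|\tau|\leq|\tau_0|$, we have $|\nabla f|=O(|T|)$ and $\Box f=-d^2P(T_a,T_a)=O(|T|^2)$. By Lemma \ref{bernstein}, $|T|^2\leq C't^{-1/2}|T|$. Hence (1) follows from (T$_2$), H\"older's inequality and (T$_1$).

Let $m=|T|(x,t)$ with $t>0$. By Lemma \ref{bernstein}, $|T|\geq m/2$ on the ball about $x$ of radius $mt/(2C')\leq t^{1/2}$. By (T$_0$) and (T$_1$),
$$\frac1C\left(\frac m2\right)^p\left(\frac{mt}{2C'}\right)^n\leq(C\eps)^p.$$
Therefore $\sup|\Box f|$ is at most a constant times $\eps^{2p/(p+n)}t^{-2n/(p+n)}$. This is integrable in $t$ if $p>n$, and (2) follows from the maximum principle.
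\end{proof}

\begin{prop}\label{limit}
Let $g_j(s)$, $s\in[0,t_0]$, be $C$-tame flows on $M$, and let $\Box\tau_j=0$. Assume that $(g_j(0),\tau_j(0))$ are structures with $\|\nabla\tau_j(0)\|_p\to0$, and that for some $t\in(0,t_0]$ the metrics $g_j(t)$ converge smoothly to a metric $g'$. Then, along a subsequence:
\begin{enumerate}[(1)]
\item The tensors $\tau_j(t)$ converge in $L^p$ to a tensor $\tau'$ such that $(g',\tau')$ is a parallel structure.
\item If $p>n$, then $(g',\tau')$ is homotopic to $(g_j(0),\tau_j(0))$ for large $j$.
\end{enumerate}
\end{prop}
\begin{proof}
The tensors $\tau_j(t)$ are uniformly bounded, and by (T$_1$) their covariant derivatives with respect to $g'$ tend to $0$ in $L^p$. By Rellich's theorem a subsequence converges in $L^p$ to a tensor $\tau'$. It is weakly parallel, hence smooth. By Lemma \ref{defect}.(1) we have $P(\tau')=0$. This proves (1).

Let $p>n$ and let $j$ be large. By Lemma \ref{defect}.(2), the map $\pi$ of \ref{projection} is defined along the path $(g_j(s),\tau_j(s))$, $0\leq s\leq t$. By Morrey's inequality, $\tau_j(t)\to\tau'$ uniformly. Hence $\pi$ is also defined along the segment from $(g_j(t),\tau_j(t))$ to $(g',\tau')$. Applying $\pi$ to these two paths gives the homotopy.
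\end{proof}

\begin{teo}\label{rectify}
For all $C,t_0>0$ there exists $\eps>0$ with the following property. Let $(g,\tau)$ be a structure on $M$ with $\|\nabla\tau\|_p\leq\eps$, such that $g$ is the initial metric of a $C$-tame flow on $[0,t_0]$. Then $M$ has a parallel structure. If $p>n$, it may be chosen homotopic to $(g,\tau)$.
\end{teo}
\begin{proof}
Otherwise there are counterexamples $(M_j,g_j,\tau_j)$ with $\|\nabla\tau_j\|_p\to0$. By (T$_0$) and Shi's estimates, the metrics $g_j(t_0)$ have uniform bounds on the curvature and all its derivatives. The two volume bounds in (T$_0$) then give a lower bound for the injectivity radius and an upper bound for the diameter. By the Cheeger-Gromov compactness theorem, after passing to a subsequence and pulling back each flow by a diffeomorphism, we may assume that $M_j=M$ and that $g_j(t_0)$ converges smoothly. Evolving $\tau_j$ by the heat equation, we contradict Proposition \ref{limit}.
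\end{proof}

\section{Construction of Tame Flows}

We produce tame flows from two kinds of initial metrics. In the first case the curvature is a divergence up to quadratic terms, and the weight is the squared distance to a reference metric. In the second case we remove the curvature by correcting the function $\rho^p$, and build the weight from the curvature itself.

\subsection{Uniformly Close Metrics}

\begin{nada}\label{deturck}
Fix a metric $h$ on $M$, with Levi-Civita connection $D$. For another metric $\bar g$, denote by $A=\nabla-D$ the difference of the two connections, and let $W^k=\bar g^{ab}A^k_{ab}$. The \textit{Ricci-DeTurck flow} is the equation
$$\partial_t\bar g=-2\Ric(\bar g)+\mathcal{L}_W\bar g.$$
It is strictly parabolic. By Lemma 2.1 of \cite{Sh}, as long as $e=\bar g-h$ satisfies $|e|_h\leq1/2$, it has the form
\begin{equation}\label{shi}
\partial_te=\bar g^{ab}D_aD_be+O\left(|De|_h^2+|\Rm(h)|_h\right).
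\end{equation}
Let $\Phi_t$ be the isotopy generated by $-W$, with $\Phi_0$ the identity. Then $g(t)=\Phi_t^*\bar g(t)$ is a Ricci flow. Since $\bar g^{ab}D_aD_bf=\Delta_{\bar g}f+Wf$ on functions, we have
\begin{equation}\label{pullback}
\Box(\Phi_t^*f)=\Phi_t^*\left(\partial_tf-\bar g^{ab}D_aD_bf\right).
\end{equation}
\end{nada}

We will use the following interior estimates.

\begin{teo}[\cite{Si}, Section 4]\label{simon}
There is $\delta_0=\delta_0(n)>0$ such that for every closed $(M,h)$ there are $t_1>0$ and constants $C_m$ with the following property. If a smooth Ricci-DeTurck flow on $[0,t')$, with $t'\leq t_1$, satisfies $|\bar g(t)-h|_h\leq\delta_0$ for all $t$, then $|D^m\bar g(t)|_h\leq C_mt^{-m/2}$ for all $m\geq1$.
\end{teo}

\begin{prop}\label{tame1}
There is a universal $\delta_1>0$ such that for every $(M,h)$ and every $0<\delta\leq\delta_1$ there are $C,t_0>0$, with $t_0\sup|\Rm(h)|\leq\delta^2$, satisfying the following. For every metric $g$ with $|g-h|_h\leq\delta$, the Ricci-DeTurck flow starting at $g$ exists on $[0,t_0]$, and:
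\begin{enumerate}[(1)]
\item $|\bar g(t)-h|_h\leq2\delta$, and the estimates of Theorem \ref{simon} hold.
\item $\int_0^{t_0}\!\int|D\bar g|_h^2\,d\mu_h\,dt\leq4\delta^2\vol(M,h)$.
\item The Ricci flow $g(t)=\Phi_t^*\bar g(t)$ is $C$-tame.
\end{enumerate}
\end{prop}
\begin{proof}
We take $\delta_1\leq\delta_0/2$ and decrease it finitely many times. As long as $|e|_h\leq2\delta$, equation \eqref{shi} gives
\begin{equation}\label{barrier}
\begin{aligned}
(\partial_t-\bar g^{ab}D_aD_b)|e|_h^2&=-2\bar g^{ab}\langle D_ae,D_be\rangle_h+O\left(\delta|De|_h^2+|\Rm(h)|_h\right)\\
&\leq-|De|_h^2+\Lambda,
\end{aligned}
\end{equation}
where $\Lambda\geq1+\sup|\Rm(h)|$ is a universal multiple of $1+\sup|\Rm(h)|$. Let $t_0=\min(t_1/2,\delta^2/\Lambda)$. By the maximum principle, $|e|_h^2\leq\delta^2+\Lambda t$, so $|e|_h$ cannot reach $2\delta$ at a time $t\leq t_0$. By Theorem \ref{simon}, the solution exists up to time $t_0$. This proves (1).

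Integration by parts gives $\int\bar g^{ab}D_aD_b|e|_h^2\,d\mu_h=O(\delta)\int|De|_h^2\,d\mu_h$. Hence
$$\frac d{dt}\int|e|_h^2\,d\mu_h\leq-\frac12\int|De|_h^2\,d\mu_h+\Lambda\vol(M,h),$$
and (2) follows.

Condition (T$_0$) is a consequence of (1). For (T$_2$), write $f=\Phi_t^*\bar f$. By \eqref{pullback} and integration by parts,
$$\frac d{dt}\int\bar f\,d\mu_h\leq\int\left(|\Box f|\circ\Phi_t^{-1}+O(|De|_h|D\bar f|_h)\right)d\mu_h.$$
Since $|De|_h\leq C_1t^{-1/2}$ and $\bar g$ is uniformly equivalent to $h$, this gives (T$_2$).

It remains to prove (T$_1$). Let $G=\Phi_t^*|De|_h$ and $w=\Phi_t^*|e|_h^2$. By \eqref{pullback} and \eqref{barrier}, the function $w$ with $Y=0$ is an $(\eta,\Lambda)$-weight for $G$, where $\eta=O(\delta)$. Denote again by $A$ the pull-back of $A$, so that $|A|=O(G)$. The formula for the curvature of the connection $D=\nabla-A$ shows that the curvature of $g(t)$ is
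$$\Rm_{ijkl}=\nabla_iA^l_{jk}-\nabla_jA^l_{ik}+O(G^2+\Lambda).$$
With the notation of \ref{notation}, let $u=\rho^p$. The scalar curvature is the inner product of $\Rm$ with a parallel tensor. Hence by Lemma \ref{pointwise},
$$(\Box-R)u\leq-cN+\langle\Rm,S'\rangle,\qquad|S'|=O(u),\qquad|\nabla S'|=O(u^{1/2}N^{1/2}),$$
for some tensor $S'$. By the Leibniz rule there is a vector field $Z=A*S'$ with
$$\langle\Rm,S'\rangle=\dv Z+A*\nabla S'+O\left((G^2+\Lambda)u\right)\leq\dv Z+\frac c2N+O\left((G^2+\Lambda)u\right).$$
Since $|Z|=O(Gu)$ and $|\nabla u|^2\leq p^2uN$, the function $u$ satisfies \eqref{subsolution} with a universal constant $L$. If $\delta_1$ is small, then $\eta\leq1/(6L)$. Applying Proposition \ref{energy} and letting $\sigma\to0$, we obtain (T$_1$).
\end{proof}

\subsection{Almost Euclidean Metrics}

We first consider an arbitrary Ricci flow on $M\times[0,t_0]$ such that, for some constants $0<a\leq1$ and $k\geq0$,
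\begin{equation}\label{small}
t|\Rm|\leq a,\qquad R\geq-k,\qquad kt_0\leq a.
\end{equation}
Let $E=t|\Rm|^2+t^2|\nabla\Rm|^2$.

\begin{lem}\label{curvweight}
If $a$ is smaller than a universal constant, there is a continuous function $G\geq E^{1/2}$ which has an $(\eta,0)$-weight with $\eta=O(a^{1/4})$.
\end{lem}
\begin{proof}
The second Bianchi identity gives $|\nabla\Rm|^2=2\nabla_i\Rm_{jklm}\nabla_j\Rm_{iklm}$. Using the Leibniz rule twice and commuting two derivatives, we get
$$|\nabla\Rm|^2=2|\dv\Rm|^2+\dv X+O(|\Rm|^3),\qquad X=\Rm*\nabla\Rm.$$
By the contracted Bianchi identity, $|\dv\Rm|\leq2|\nabla\Ric|$. Hence
\begin{equation}\label{bianchi}
-8|\nabla\Ric|^2\leq-|\nabla\Rm|^2+\dv X+O(|\Rm|^3).
\end{equation}
Let $w_0=t^2(12|\Ric|^2-|\Rm|^2)$ and $Y=3t^2X$. Since $\Box\Rm=\Rm*\Rm$,
$$\Box w_0=24t|\Ric|^2-2t|\Rm|^2-24t^2|\nabla\Ric|^2+2t^2|\nabla\Rm|^2+O(t^2|\Rm|^3).$$
Now $t^2|\Rm|^3\leq at|\Rm|^2$. For small $a$, inequality \eqref{bianchi} therefore gives
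$$\Box w_0\leq24t|\Ric|^2-E+\dv Y.$$
Moreover, $|w_0|=O(a^2)$ and $|\nabla w_0|+|Y|=O(aE^{1/2})$.

To remove the Ricci term, let $y=t(R+k)$. By \eqref{small} we have $0\leq y=O(a)$ and
$$\Box y=R+k+2t|\Ric|^2\geq2t|\Ric|^2.$$
Let $w_1=y-a^{-1/2}y^2$. For small $a$ we have $1/2\leq1-2a^{-1/2}y\leq1$. Therefore $|w_1|=O(a)$, $|\nabla w_1|\leq|\nabla y|$ and
$$\Box w_1=(1-2a^{-1/2}y)\Box y+2a^{-1/2}|\nabla y|^2\geq t|\Ric|^2+2a^{-1/2}|\nabla y|^2.$$
Take $w=w_0-24w_1$ and $G^2=E+48a^{-1/2}|\nabla y|^2$. Then $\Box w\leq-G^2+\dv Y$, while $|w|=O(a)$ and $|\nabla w|+|Y|=O(a^{1/4}G)$.
\end{proof}

\begin{prop}\label{intrinsic}
There is a universal $a>0$ such that every Ricci flow satisfying \eqref{small} satisfies {\normalfont(T$_1$)} with a universal constant.
\end{prop}
\begin{proof}
Let $S$ be as in Lemma \ref{pointwise}, and define
$$u=\rho^p-t\langle\Rm,S\rangle.$$
For small $a$ we have $\rho^p/2\leq u\leq2\rho^p$. By Lemma \ref{pointwise},
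\begin{align*}
\Box\left(t\langle\Rm,S\rangle\right)&=\langle\Rm,S\rangle+t\langle\Box\Rm,S\rangle+t\langle\Rm,\Box S\rangle-2t\langle\nabla\Rm,\nabla S\rangle\\
&=\langle\Rm,S\rangle+O\left(Eu+aN+(EuN)^{1/2}\right).
\end{align*}
Thus the term $\langle\Rm,S\rangle$ cancels in $\Box u$. For small $a$ we obtain
$$(\Box-R)u\leq-\frac c2N+O(Eu)+ku.$$
Lemma \ref{pointwise} also gives $|\nabla u|^2=O(uN+Eu^2)$. Hence for any $G\geq E^{1/2}$, the function $u$ satisfies \eqref{subsolution} with $Z=0$, $\Lambda=k$ and a universal constant $L$ which does not depend on $a$. Take $G$ as in Lemma \ref{curvweight}, and $a$ so small that $\eta\leq1/(6L)$. The result follows from Proposition \ref{energy} by letting $\sigma\to0$.
\end{proof}

Flows satisfying \eqref{small} are provided by pseudolocality. Denote by $v_n$ the volume of the unit ball of $\RR^n$.

\begin{defi}
A Riemannian manifold is \textit{$(\delta,r)$-Euclidean} if $R\geq-r^{-2}$ and every smooth domain $\Omega$ contained in a ball of radius $r$ satisfies
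$$\vol(\partial\Omega)^n\geq(1-\delta)\,n^nv_n\vol(\Omega)^{n-1}.$$
\end{defi}

The following is Theorem 10.1 and Corollary 10.2 of \cite{Pe}, applied at every point of a closed manifold and on a shorter time interval (see \cite{KL} for detailed proofs).

\begin{teo}[\cite{Pe}]\label{perelman}
For every $a>0$ there are $\delta,\theta,\kappa>0$, depending only on $n$ and $a$, such that the Ricci flow of a closed $(\delta,r)$-Euclidean manifold exists on $[0,\theta r^2]$, and satisfies $t|\Rm|\leq a$ and $\vol B(x,t^{1/2})\geq\kappa t^{n/2}$ at all points and times.
\end{teo}

\begin{prop}\label{tame2}
There is a universal $\delta>0$ such that for all $r,v>0$ there are $C,t_0>0$ with the following property. Every $(\delta,r)$-Euclidean metric of volume at most $v$ is the initial metric of a $C$-tame flow on $[0,t_0]$.
\end{prop}
\begin{proof}
Take $a$ as in Proposition \ref{intrinsic} and apply Theorem \ref{perelman}. Let $k=r^{-2}$ and $t_0=\min(\theta,a)r^2$. The bound $R\geq-k$ is preserved because $\Box R\geq0$. Hence \eqref{small} holds, and so does (T$_1$). For every smooth $f\geq0$ we have
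$$\frac d{dt}\int f\,d\mu=\int(\Box f-Rf)\,d\mu\leq\int|\Box f|\,d\mu+k\int f\,d\mu.$$
This gives (T$_2$). Taking $f=1$, it also bounds the volume of $M$ by $e^av$. The rest of (T$_0$) follows from Theorem \ref{perelman} and the Bishop-Gromov inequality.
\end{proof}

\section{K\"ahler Thresholds}

\subsection{Existence of Parallel Structures}

\begin{teo}\label{uniform}
There is a universal $\delta>0$ such that for every closed Riemannian manifold $(M,h)$ there exists $\eps>0$ with the following property. If $M$ has a structure $(g,\tau)$ with
$$\sup|g-h|_h\leq\delta\quad\text{and}\quad\|\nabla\tau\|_{p}\leq\eps,$$
then $M$ has a parallel structure. If $p>n$, it may be chosen homotopic to $(g,\tau)$.
\end{teo}
\begin{proof}
Combine Proposition \ref{tame1}, for $\delta=\delta_1$, with Theorem \ref{rectify}.
\end{proof}

\begin{teo}\label{scalar}
There is a universal $\delta>0$ such that for all $r,v>0$ there exists $\eps>0$ with the following property. If $(g,\tau)$ is a structure on $M$ such that $(M,g)$ is $(\delta,r)$-Euclidean, $\vol(M,g)\leq v$ and $\|\nabla\tau\|_p\leq\eps$, then $M$ has a parallel structure. If $p>n$, it may be chosen homotopic to $(g,\tau)$.
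\end{teo}
\begin{proof}
Combine Proposition \ref{tame2} with Theorem \ref{rectify}.
\end{proof}

\begin{cor}\label{ricci}
There is a universal $\theta>0$ such that for all $r,d>0$ there exists $\eps>0$ for which the conclusion of Theorem \ref{scalar} holds whenever $\|\nabla\tau\|_p\leq\eps$ and
$$\Ric\geq-\theta r^{-2},\qquad\diam\leq d,\qquad\vol B(x,r)\geq(1-\theta)v_nr^n\ \text{ for all }x\in M.$$
\end{cor}
\begin{proof}
By a theorem of Cavalletti and Mondino \cite{CM}, for every $\delta>0$ there is $\theta(n,\delta)>0$ such that the first and third conditions imply the isoperimetric inequality, with factor $1-\delta$, in the ball $B(x,\theta r)$. For small $\theta$, the metric is therefore $(\delta,\theta r)$-Euclidean. Its volume is bounded by Bishop's inequality, and Theorem \ref{scalar} applies.
\end{proof}

\begin{rmk}
The constant $\eps$ comes from a compactness argument and is not effective. We do not know whether Theorem \ref{uniform} holds for $p=1$, or for metrics which are bi-Lipschitz to $h$ with an arbitrary fixed constant.
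\end{rmk}

\subsection{Approximation}

\begin{teo}\label{approx}
Let $(g_j,\tau_j)$ be structures on $M$ such that $g_j$ converges uniformly to a continuous Riemannian metric $g$, and $\|\nabla\tau_j\|_p\to0$. Then for large $j$ there are parallel structures $(g_j',\tau_j')$ on $M$ with
$$\sup|g_j'-g_j|_g\to0\quad\text{and}\quad\|\tau_j'-\tau_j\|_2\to0.$$
If $p>n$, they may be chosen homotopic to $(g_j,\tau_j)$.
\end{teo}
\begin{proof}
Let $0<\delta\leq\delta_1$ and $v=\vol(M,g)$. It suffices to show that every subsequence has a further subsequence for which there is a parallel structure $(g',\tau')$, homotopic to each $(g_j,\tau_j)$ if $p>n$, with
\begin{equation}\label{goal}
\sup|g'-g|_g=O(\delta),\qquad\limsup_j\|\tau'-\tau_j\|_2^2=O(\delta v).
\end{equation}

Choose a smooth metric $h$ with $|g-h|_h<\delta$. In the rest of the proof, norms and integrals are taken with respect to $h$. Proposition \ref{tame1} applies to $g_j$ for large $j$. Let $\bar g_j(s)$, $s\in[0,t_0]$, be the Ricci-DeTurck flows, and let $\Phi_{j,s}$ be the associated isotopies. Solve $\Box\tau_j(s)=0$ with initial value $\tau_j$, and define $\bar\tau_j(s)$ by $\Phi_{j,s}^*\bar\tau_j(s)=\tau_j(s)$.

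By Proposition \ref{tame1}.(1), a subsequence of $\bar g_j$ converges smoothly on compact subsets of $M\times(0,t_0]$. By Proposition \ref{tame1}.(2) and Fatou's lemma, there is $t\in(0,t_0]$ such that $g'=\lim\bar g_j(t)$ satisfies
\begin{equation}\label{goodtime}
|g'-h|\leq2\delta,\qquad t\int|Dg'|^2=O(\delta^2v).
\end{equation}
Apply Proposition \ref{limit} to the Ricci flows pulled back by $\Phi_{j,t}^{-1}$. Along a subsequence, $\bar\tau_j(t)\to\tau'$ in $L^p$, where $(g',\tau')$ is a parallel structure. If $p>n$ it is homotopic to $(g_j,\tau_j)$, since $\Phi_{j,t}$ is isotopic to the identity.

It remains to compare $\tau'$ with $\tau_j$. We omit the index $j$ and write $T=\nabla\bar\tau$, for the connection of $\bar g$. The equation for $\bar\tau$ is
$$\partial_s\bar\tau=\bar g^{ab}\nabla_aT_b+\Ric(\bar g)*\bar\tau+\mathcal{L}_W\bar\tau.$$
We have $|\bar\tau|=O(1)$, $|A|+|W|=O(|D\bar g|)$ and $|D\bar\tau|=O(|T|+|D\bar g|)$. Moreover, $\Ric(\bar g)$ is a sum of contractions of $DA$ and of a term $O(|D\bar g|^2+|\Rm(h)|)$. We pair the equation with $\tau'$, and integrate by parts the terms containing $DT$, $DA$ and $DW$. Since $\tau'$ is parallel for $g'$, we have $|D\tau'|=O(|Dg'|)$. We obtain
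$$\int\langle\bar\tau(t)-\bar\tau(0),\tau'\rangle=O\left(\int_0^t\!\!\int\left((|Dg'|+|D\bar g|)|T|+|Dg'||D\bar g|+|D\bar g|^2+|\Rm(h)|\right)ds\right).$$
The first term tends to $0$ as $j\to\infty$, by (T$_1$) and the bound $|D\bar g(s)|\leq C_1s^{-1/2}$. The other three are $O(\delta^2v)$, by Proposition \ref{tame1}, \eqref{goodtime} and the Cauchy-Schwarz inequality. Hence
$$\limsup_j\left|\int\langle\tau'-\tau_j,\tau'\rangle\right|=O(\delta^2v).$$
Both $|\tau_j|^2$ and $|\tau'|^2$ are equal to $|\tau_0|^2+O(\delta)$ at every point. Therefore \eqref{goal} follows from the identity
$|\tau'-\tau_j|^2=|\tau_j|^2-|\tau'|^2+2\langle\tau'-\tau_j,\tau'\rangle$.
\end{proof}

\begin{teo}\label{CS}
Given $n$, $p>1$ and $k,d,i_0,\eta>0$, there exists $\eps>0$ such that every closed almost Hermitian $n$-manifold $(M,g,J)$ with
$$\Ric\geq-k,\qquad\diam\leq d,\qquad\inj\geq i_0,\qquad\|\nabla J\|_p\leq\eps$$
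has a K\"ahler structure $(g',J')$ with $\sup|g'-g|\leq\eta$ and $\|J'-J\|_2\leq\eta$. If $p>n$, then $J'$ may be chosen homotopic to $J$.
\end{teo}
\begin{proof}
Otherwise there are counterexamples $(M_j,g_j,J_j)$ with $\|\nabla J_j\|_p\to0$. Their volumes are bounded by Bishop's inequality. Anderson and Cheeger \cite{AC} proved that closed $n$-manifolds with Ricci curvature and injectivity radius bounded below, and volume bounded above, form a precompact set in the $C^\alpha$ topology for $\alpha<1$. Hence after passing to a subsequence and pulling back by diffeomorphisms, we may assume that $M_j=M$ and that $g_j$ converges uniformly to a continuous metric. The diffeomorphisms can be taken smooth, by approximation in $C^1$. Applying Theorem \ref{approx} to the fundamental forms gives a contradiction.
\end{proof}

\subsection{Non-collapsed Manifolds}

We next show that there is no threshold if the balls are only assumed to be non-collapsed. We smooth out a singular projective surface by inserting a Ricci-flat piece, a standard gluing in K\"ahler geometry (see for example \cite{BR}). The resulting smooth manifold is the rational blowdown of a section in the elliptic surface $E(4)$, studied by Gompf \cite{Go} and by Fintushel and Stern \cite{FS}. That it is not K\"ahler is known from their work, and we include a short proof.

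\begin{nada}\label{quadric}
For $s\geq0$, let
$$Q_s=\{x\in\CC^3\,;\,x_1^2+x_2^2+x_3^2=s\},\qquad\varphi_s=(|x|^2+s)^{1/2}.$$
For $s>0$, the form $dd^c\varphi_s$ defines the Eguchi-Hanson metric on $Q_s$, which is K\"ahler and Ricci-flat (see \cite{St}). The involution $x\mapsto-x$ is a holomorphic isometry without fixed points. For $s=0$, the map
$$z\mapsto x=(z_1^2-z_2^2,\ i(z_1^2+z_2^2),\ 2z_1z_2)$$
identifies $\CC^2/\mu_4$ with $Q_0/\pm$, where the fourth roots of unity act as scalars. Since $|x|=\sqrt2|z|^2$, the metric $dd^c\varphi_0$ is flat.

For $s>0$, the formula
$$\Psi_s(x)=x+\frac{s}{2|x|^2}\,\bar x$$
defines a diffeomorphism from $\{x\in Q_0\,;\,|x|^2>s/2\}$ onto the complement of the sphere $Q_s\cap\RR^3$ in $Q_s$. It commutes with the involution. As $s\to0$, the pull-backs by $\Psi_s$ of the complex structure and of $\varphi_s$ converge smoothly to those of $Q_0$, on compact subsets of $Q_0\setminus\{0\}$.
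\end{nada}

\begin{nada}\label{orbifold}
Let $\widetilde X\to\PP^1$ be a general Weierstrass elliptic surface with $\chi(\mathcal{O}_{\widetilde X})=4$ (see \cite{BHPV} for the facts on surfaces used below). Its fibres $F$ are irreducible, it has a section $\Sigma$ with $\Sigma^2=-4$, and
$$K_{\widetilde X}=2F,\qquad b_1=0,\qquad b_2^+=7,\qquad b_2^-=39.$$
Contracting $\Sigma$ we obtain a normal projective surface $X$ with one singular point $o$. A neighbourhood of $o$ is isomorphic to a neighbourhood of the vertex in $\CC^2/\mu_4=Q_0/\pm$. The divisor $2K_X$ is Cartier and pulls back to $4F+\Sigma$. This class has square $4$ and is positive on every irreducible curve other than $\Sigma$. By the Nakai-Moishezon criterion, $K_X$ is ample.

A pluricanonical embedding gives a K\"ahler form on $X\setminus\{o\}$ which represents $c_1(K_X)$. Near $o$, this form has a continuous potential $\psi\geq0$ which vanishes only at $o$. Replace $\psi$ by a regularized maximum of $\psi$ and $\beta(1+\varphi_0)$, with $\beta>0$ small, and rescale the coordinate $x$. We obtain a K\"ahler form $\omega_X$ on $X\setminus\{o\}$ in the same class, which is equal to $dd^c\varphi_0$ on $\{0<|x|<5r\}$ for some $r>0$.
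\end{nada}

\begin{teo}\label{counter}
There is a sequence of closed almost Hermitian $4$-manifolds $(M_j,g_j,J_j)$ with closed fundamental forms, with $|\Ric|$ and the diameter bounded above and the volume bounded below by positive constants, such that $\sup|\nabla J_j|\to0$ and no $M_j$ is diffeomorphic to a K\"ahler manifold.
\end{teo}
\begin{proof}
For small $s>0$, let $U_s=Q_s\setminus\Psi_s\{|x|\geq4r\}$. Define $M_s$ by gluing $U_s/\pm$ to $X\setminus\{|x|\leq r\}$ along the neck $\{r<|x|<4r\}$, by means of $\Psi_s$. Fix a smooth function $\chi(|x|)$ with values in $[0,1]$, equal to $1$ for $|x|\leq2r$ and to $0$ for $|x|\geq3r$. On the neck, let
$$\omega_s=d\left(\chi\,\Psi_s^*d^c\varphi_s+(1-\chi)\,d^c\varphi_0\right),$$
and let $\tilde g_s$ be the convex combination of the two K\"ahler metrics with coefficients $\chi$ and $1-\chi$. Extend them to $M_s$ by the K\"ahler structures of the two pieces. By \ref{quadric}, the pair $(\omega_s,\tilde g_s)$ converges smoothly on the neck to the flat K\"ahler structure. In particular, $\omega_s$ is symplectic for small $s$.

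Let $J_s$ be the almost complex structure obtained by polar decomposition of $\omega_s$ with respect to $\tilde g_s$, and let $g_s=\omega_s(\cdot,J_s\cdot)$. Outside $\{2r\leq|x|\leq3r\}$, the pair $(g_s,J_s)$ is the given K\"ahler structure. On this compact set it converges smoothly to the flat one. Hence $\sup|\nabla J_s|\to0$ as $s\to0$. The Ricci curvature vanishes on the inner piece and is independent of $s$ on the outer piece, so it is uniformly bounded. The outer piece also bounds the volume from below.

Multiplication by $s^{1/2}$ maps $Q_1$ to $Q_s$ and multiplies lengths by $s^{1/4}$. By \ref{quadric}, it follows that $Q_1$ is asymptotic to the flat cone $Q_0$. Thus there is a constant $C$ such that $\{x\in Q_1\,;\,|x|\leq\ell\}$ has diameter at most $C\ell^{1/2}$ for all $\ell\geq2$. Taking $\ell$ of order $rs^{-1/2}$ shows that the diameter of $U_s$, and hence that of $M_s$, is uniformly bounded.

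We now study the topology of $M=M_s$. The piece $U_s/\pm$ is a disc bundle over $\RR\PP^2$, hence a rational homology ball, and the neck has the rational homology of a $3$-sphere. By the Mayer-Vietoris sequence, $b_1(M)=0$, and restriction to the outer piece identifies $H^2(M;\RR)$ with $\Sigma^\perp\subset H^2(\widetilde X;\RR)$. Therefore $b_2^+(M)=7$ and $b_2^-(M)=38$. The Euler characteristic is $47$ and the signature is $-31$. The classes $K=-c_1(J_s)$ and $[\omega_s]$ both restrict to $c_1(K_X)$ on the outer piece, so $K=[\omega_s]$ in $H^2(M;\RR)$. By the theorems of Taubes \cite{Ta1}, \cite{Ta2}, the class $K$ is a Seiberg-Witten basic class, and every basic class $\kappa$ satisfies
\begin{equation}\label{taubes}
|\kappa\cdot K|=|\kappa\cdot[\omega_s]|\leq K\cdot[\omega_s]=K^2.
\end{equation}

Assume that $M$ is diffeomorphic to a K\"ahler surface. Since $b_2^+$ is odd for such a surface, the orientations agree. The surface has $p_g=3$ and $c_1^2=2\cdot47-3\cdot31=1$, so it is of general type. Let $K_0$ be the pull-back of the canonical class of its minimal model. Noether's inequality gives $K_0^2\geq2p_g-4=2$. Hence the surface is obtained from its minimal model by $m\geq1$ blow-ups, with exceptional classes $E_1,\dots,E_m$. Its basic classes are exactly the classes $\pm K_0\pm E_1\pm\dots\pm E_m$ (see \cite{Wi} and \cite{GS}). The class $K$ is one of them. Changing the signs of all the $E_i$ in $K$, we obtain a basic class $\kappa$ with
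$$\kappa\cdot K=K_0^2+m>K_0^2-m=K^2.$$
This contradicts \eqref{taubes}. Any sequence $s_j\to0$ now gives the required examples.
\end{proof}

\subsection{Applications}

In the class \eqref{class} the volume is bounded, so a small uniform bound on $\nabla J$ gives a small bound in $L^p$ for any fixed $p$. The following consequence of Theorem \ref{CS} thus provides the extensions proposed in \cite{CS}. The same conclusions hold in the classes of Theorems \ref{uniform} and \ref{scalar}.

\begin{cor}\label{topology}
Given $n$, $p>1$ and $k,d,i_0>0$, there exists $\eps>0$ such that every closed almost Hermitian $n$-manifold $(M,g,J)$ with $\Ric\geq-k$, $\diam\leq d$, $\inj\geq i_0$ and $\|\nabla J\|_p\leq\eps$ satisfies:
\begin{enumerate}[(1)]
\item The real cohomology of $M$ has a Hodge decomposition and the hard Lefschetz property.
\item The manifold $M$ is formal, and $\pi_1(M)$ is a K\"ahler group.
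\item If $p>n$, the Chern classes of $J$ are those of a K\"ahler structure on $M$. In particular, for $n=4$ we have $c_1^2\leq\max(3c_2,0)$.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorem \ref{CS}, the manifold $M$ has a K\"ahler structure, whose complex structure is homotopic to $J$ if $p>n$. Assertion (1) is classical Hodge theory, and formality is proved in \cite{DGMS}. The last inequality holds for all compact K\"ahler surfaces, by the Bogomolov-Miyaoka-Yau inequality and the classification of surfaces (see \cite{BHPV}).
\end{proof}

\begin{rmk}
If the stabilizer of $\tau_0$ is $\mathrm{SU}(m)$, $\mathrm{Sp}(m)$, $G_2$ or $\mathrm{Spin}(7)$, then Theorems \ref{uniform} and \ref{scalar} produce Ricci-flat metrics with special holonomy. They may be compared with Joyce's existence theorems for $G_2$- and $\mathrm{Spin}(7)$-structures with small torsion (see \cite{Jo}). These assume bounds on the curvature and the injectivity radius, but they are quantitative and apply to degenerating families, so neither kind of result contains the other.
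\end{rmk}

\end{document}
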